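\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\sH}{\mathsf H}
\newcommand{\be}{\mathbf e}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tO}{\tilde O}
\newcommand{\cc}{\mathrm{c.c.}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

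\title{Non-uniqueness for two-dimensional hydroelastic waves under an external load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-dimensional irrotational deep hydroelastic waves driven by an external pressure. Without a load, Wan and Yang proved local well-posedness at Sobolev index $s>\frac34$. We show that in the periodic case uniqueness fails for every $s<\frac34$, once time-integrable loads of the corresponding regularity are allowed. On the real line it fails for every $s<-\frac38$. Both ranges contain the energy space $s=-\frac12$ and extend well above the scaling index $s=-1$. The two solutions start from rest, are classical for positive times and satisfy the energy identity.
\end{abstract}

\maketitle

\section{Introduction}
A floating elastic sheet, such as an ice cover, is usually set in motion by a load that travels over it. This paper asks how regular the load and the wave must be for the load to determine the wave.

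We use the nonlinear bending model of Toland \cite{To}, with no gravity and unit rigidity, as in \cite{WY}. An ideal irrotational fluid fills $\{y<\eta(t,x)\}$, where $x\in\R$ or $x\in\T=\R/2\pi\mathbb Z$. Let $\psi$ be the trace of the velocity potential, $G(\eta)$ the Dirichlet--Neumann operator, and $P(t,x)$ the external pressure, which we call the \emph{load}. The equations are
\begin{equation}\label{HW}
\eta_t=G(\eta)\psi,\qquad
\psi_t=-\frac12\psi_x^2+\frac12\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{1+\eta_x^2}-\mathbf E(\eta)-P .
\end{equation}
In terms of the arclength $l$ and the curvature $\kappa$, the elastic force is
\begin{equation}\label{Elastic}
\mathbf E(\eta)=\p_l^2\kappa+\frac12\kappa^3
=\Big(\frac{\eta_{xx}}{(1+\eta_x^2)^{5/2}}\Big)_{xx}+\frac52\Big(\frac{\eta_x\eta_{xx}^2}{(1+\eta_x^2)^{7/2}}\Big)_x .
\end{equation}
We write $u=(\eta,\psi)$ and abbreviate \eqref{HW} as $u_t=F(u)-(0,P)$. Both components of $F$ have integral zero, and on $\T$ we take $\eta,\psi,P$ of mean zero. The field $F$ is Hamiltonian:
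\begin{equation}\label{Ham}
\Omega(z,F(u))=-d\cE(u)z,\qquad \Omega(z,w)=\int (z_1w_2-z_2w_1)\,dx,\qquad
\cE=\frac12\int\psi G(\eta)\psi\,dx+\frac12\int\kappa^2dl .
\end{equation}
The system is invariant under the scaling
\begin{equation}\label{Scaling}
(\eta,\psi,P)\mapsto(N^{-1}\eta,N^{\frac12}\psi,N^3P)(N^{\frac52}t,Nx).
\end{equation}

Let $\cH^r=H^{r+\frac32}\times H^r$, with norm $\|\cdot\|_r$. The index $s$ of \cite{WY} refers to differentiated unknowns, so it corresponds to $u\in\cH^{s+1}$. The matching class of loads in Duhamel's formula is $L^1_tH^{s+1}$. The scaling index is $s=-1$, and the energy space is $s=-\frac12$.

\subsection{Well-posedness and non-uniqueness results}
Local well-posedness of hydroelastic waves at high regularity is due to Ambrose \& Siegel \cite{AS} and Wang \& Yang \cite{WaY}. Wan \& Yang \cite{WY} lowered the regularity to $s>\frac34$, on $\R$ and on $\T$, by the method of Ai, Ifrim \& Tataru \cite{AIT}. They have also studied the control of periodic waves by a load \cite{WYc} and modulational instability \cite{WYm}. For a linear beam with inertia, Alazard, Shao \& Yang \cite{ASY} proved global well-posedness in the energy space. The energy of \eqref{HW} is subcritical, so it is natural to ask how far below $\frac34$ the theory can go, and whether it reaches the energy space.

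For capillary waves, limits on the smoothness of the flow map were found in \cite{CMSW,Sa}. They do not bear on uniqueness. Non-uniqueness with a force in the natural class was discovered by Vishik \cite{Vi} for the Euler equations. It was extended to Leray solutions of the Navier--Stokes equations by Albritton, Bru\'e \& Colombo \cite{ABC}; see Iacobelli \cite{Ia} for the Vlasov--Poisson system. The examples in \cite{Vi,ABC} come from an unstable self-similar solution. A solution that is self-similar under \eqref{Scaling} is too rough for any $s>-1$.

\subsection{Main result}

\begin{theorem}\label{t:Main}
Let $s_*=\frac34$ on $\T$ and $s_*=-\frac38$ on $\R$. Given $m\in\mathbb N$, $s_0<s_*$ and $\varepsilon>0$, there exist $T\in(0,\varepsilon)$, a load $P\in C^\infty((0,T];H^\infty)$, and two classical solutions $u,\tilde u$ of \eqref{HW} on $(0,T]$ with the following properties.
\begin{enumerate}
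\item For every $s<s_*$,
\[
P\in L^1(0,T;H^{s+1}),\qquad u,\tilde u\in C([0,T];\cH^{s+1}).
\]
For $s=s_0$ the three norms are less than $\varepsilon$.
\item $u\in C^\infty((0,T];H^\infty)$ and $\tilde u-u\in C([0,T];\cH^m)$.
\item $u(0)=\tilde u(0)=0$ and $u(T)=0$, but $\tilde u(T)\ne0$.
\end{enumerate}
\end{theorem}

\begin{remark}
On $\T$ the range ends exactly at the exponent of \cite{WY}, which is $\frac74$ derivatives above scaling. Hence no periodic well-posedness theory that accepts a source in the Duhamel class can lower that exponent. The curvature and the velocity of both periodic solutions are continuous up to $t=0$. On both domains the solutions are continuous in the energy space and classical for $t>0$, so they satisfy $\cE(u(t))=-\int_0^t\!\int P\eta_t\,dx\,dt'$.
\end{remark}

\begin{remark}
The load is essential in our proof, and we make no claim about uniqueness for $P=0$. In the positive direction, we prove uniqueness for the loaded system only at high regularity (Proposition \ref{t:Stab}), not for all $s>s_*$. The exponent $-\frac38$ is the one reached by Ai \& Liu \cite{AL} for the Benjamin--Ono type equation with the same order of dispersion.
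\end{remark}

\subsection{Key difficulties and strategy of proof}
As in \cite{Vi}, we prescribe an unstable motion and let it define the load. Our motion is a sequence of separate stages, with frequency $N\to\infty$ as $t\to0$. Each stage raises the difference of the two solutions from size $\delta$ to size $\delta^{3/4}$, where $\delta\approx N^{-M}$ and $M$ is large. Forced constructions in infinitely many stages have been used for blow-up by C\'ordoba \& Mart\'inez-Zoroa \cite{CM}.

\textbf{1. The instability.} A wave with $N$ crests on a period of length $L$ has frequency about $(2\pi N/L)^{5/2}$. This dependence on the length underlies the time reparametrization in \cite{AB,WYc}. If the sheet is slightly bent, a long-wave perturbation changes $L$ to first order and shifts the phase of the short wave against the load. The load then changes the energy of the short wave, and this energy acts back on the long wave as a tension. The same feedback is familiar for a driven optical cavity with a movable mirror \cite{AKM}. Its strength is $N^{5/2}$ times the energy, that is, $N^{\frac52-(2s+1)}$. This is unbounded precisely when $s<\frac34$. On the line the short wave leaves the bent region, and we use a modulational instability instead.

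\textbf{2. Passing from one frequency to the next.} The difference left by one stage need not excite the next instability. A weak preliminary load, adapted to that difference, gives it a component of relative size $N^{-C}$ in the required direction. The instability gains more than any power of $N$, so this loss is affordable.

\textbf{3. Avoiding sharp upper bounds.} On one stage, Gronwall's inequality only gives $e^{N^C}$. We therefore pair the difference with a decaying solution of the linearized system, accurate to high order as in Grenier \cite{Gr}. This forces the difference to reach the size $\delta^{3/4}$, and at that moment we switch the wave off. A modified energy shows that high norms can exceed low norms only by a power of $N$.

Section \ref{s:Mat} derives the equations for the tangent angle and for the linearized waves. Section \ref{s:Energy} contains the energy estimates. The unstable motions are constructed in Section \ref{s:Unstable}, and Theorem \ref{t:Main} is proved in Section \ref{s:Proof}. Appendix \ref{s:App} collects the estimates for $G(\eta)$.

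\section{Material derivatives and the linearized waves}\label{s:Mat}

Fix an integer $m\ge110$. Unless stated otherwise, the constants $C$ and $c>0$ depend only on $m$. All surfaces satisfy $\|\eta\|_{H^2}\le c_*$ for a small absolute constant $c_*$.

\subsection{Motions}
Let $\theta=\arctan\eta_x$. Primes and superscripts $(j)$ denote derivatives in arclength, so $\kappa=\theta'$. Let $Z(\al)$ be the conformal parametrization of the surface, $J=|Z_\al|^2$, and $\sH$ the Hilbert transform in $\al$. Then
\[
G(\eta)=\p_x\sH,\qquad \cN:=\cos\theta\,G(\eta)=\p_l\sH,\qquad G(\eta)^{-1}=-\p_x^{-1}G(\eta)\p_x^{-1}.
\]

A \emph{motion} is a solution $u\in C^\infty_tH^\infty$ of the first equation in \eqref{HW}. The second equation then defines its load. Every $Y\in C^\infty_tH^\infty$ that is small in $H^3$ generates a motion by
\begin{equation}\label{Motion}
\eta=Y_x,\qquad \psi=-\p_x^{-1}G(\eta)Y_t .
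\end{equation}
For $K\ge2$, a motion is \emph{$K$-bounded} if $\|\eta\|_{H^2}\le c_*/2$ and $\|u\|_m+\|P\|_{H^{m+2}}\le K$ at all times.

Let $(V,B)$ be the velocity on the surface, $R=V-iB$ and $D_t=\p_t+V\p_x$. Define the rates of stretching and rotation by $\bar R'=(\sigma+i\omega)e^{i\theta}$. Then
\begin{equation}\label{Kin}
\sigma=\psi''-\kappa\cN\psi,\qquad \omega=D_t\theta=(\cN\psi)'+\kappa\psi',\qquad [D_t,\p_l]=-\sigma\p_l,\qquad D_t(dl)=\sigma\,dl .
\end{equation}
We reduce both the full and the linearized system to the model
\begin{equation}\label{Model}
D_tf=g+r_1,\qquad D_tg+(\cN f'')''+\mathsf c\,(\cN f')'+\mu\sigma g=r_2,
\end{equation}
where $\mathsf c$ is a real function and $\mu$ is a constant.

\subsection{The equation for the tangent angle}

\begin{lemma}\label{t:Angle}
Let $u$ be a $K$-bounded motion with $P=0$, and let $k=m-2$. Then $f=\theta^{(k)}$ and $g=D_tf$ solve \eqref{Model} with $\mathsf c=\frac52\kappa^2$, $\mu=2k+4$, $r_1=0$ and $\|r_2\|_{H^{1/2}}\le K^C$.
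\end{lemma}

\begin{proof}
Let $p=\kappa''+\frac12\kappa^3$ be the pressure on the surface and $p_n$ its normal derivative. Differentiating Euler's equation $D_t\bar R=-(p'+ip_n)e^{i\theta}$ gives
\begin{equation}\label{SigOm}
D_t\sigma=-p''+\kappa p_n+\omega^2-\sigma^2,\qquad D_t\omega=-p_n'-\kappa p'-2\sigma\omega .
\end{equation}
The pressure plus half the squared speed is harmonic. Hence $p_n=\cN p-\mathfrak a$, where, as in Wu \cite{Wu},
\[
\mathfrak a=\Re(\bar R\cN R)-\tfrac12\cN|R|^2=J^{-\frac12}\Re\big([\bar R,\sH]R_\al\big).
\]
We have $\theta\in H^{k+\frac52}$, $R,\mathfrak a\in H^{k+1}$, $\sigma,\omega\in H^k$ and $p_n\in H^{k-\frac32}$, with norms at most $K^C$.

Write $\equiv$ for equality modulo terms bounded by $K^C$ in $H^{1/2}$. We use $\sH R=iR$, $\sH\bar R=-i\bar R$, $[\p_l,\sH]=[J^{-1/2},\sH]\p_\al$ and the commutator estimate \eqref{Comm}. Leibniz's rule then gives
\begin{gather*}
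\mathfrak a^{(k+1)}\equiv2\Im(\bar R'R^{(k+1)})\equiv2\omega\sigma^{(k)}-2\sigma\omega^{(k)},\\
(\cN p)^{(k+1)}\equiv(\cN f'')''+\tfrac32\kappa^2(\cN f')',\qquad p_n^{(k-1)}\equiv(\cN f')' .
\end{gather*}
By \eqref{Kin}, $g=\omega^{(k)}-\sum_{j=1}^k\binom kj\sigma^{(j-1)}\kappa^{(k-j)}\equiv\omega^{(k)}$. Applying $D_t$ to the exact formula, we get
\[
D_tg\equiv(D_t\omega)^{(k)}-2k\sigma g-\sum_{j=1}^k\binom kj(D_t\sigma)^{(j-1)}\kappa^{(k-j)} .
\]
By \eqref{SigOm}, the last sum is $\equiv-(\kappa p')^{(k)}+\kappa^2p_n^{(k-1)}$. The terms $(\kappa p')^{(k)}$ cancel, and
\[
D_tg\equiv-(\cN p)^{(k+1)}+\mathfrak a^{(k+1)}-\kappa^2p_n^{(k-1)}-2\omega\sigma^{(k)}-(2k+2)\sigma g .
\]
Inserting the three relations above finishes the proof.
\end{proof}

\subsection{The linearized waves}
Let $u$ be a motion, and consider
\begin{equation}\label{Lin}
w_t=dF(u)w+r .
\end{equation}
Following Lannes \cite{La}, put $\varphi=w_2-Bw_1$. For $r=0$, the shape derivative formula \eqref{Shape} turns \eqref{Lin} into
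\[
\p_tw_1+(Vw_1)_x=G(\eta)\varphi,\qquad D_t\varphi=-(D_tB)w_1-d\mathbf E(\eta)w_1 .
\]
The normal displacement $h=w_1\cos\theta$ satisfies $h\,dl=w_1dx$. The operator $d\mathbf E(\eta)$ is real and symmetric, with principal part $\cos^5\theta\,\p_x^4$. Therefore
\begin{equation}\label{Geo}
D_th+\sigma h=\cN\varphi,\qquad D_t\varphi=-\cL h,\qquad \cL h=h^{(4)}+(c_1h')'+c_0h .
\end{equation}
Here $c_0,c_1$ are smooth functions of $\eta_x,\dots,\p_x^5\eta$ and, in the case of $c_0$, of $D_tB$. They vanish at the flat state of rest.

\begin{lemma}\label{t:LinModel}
Let $u$ be $K$-bounded and let $w$ solve \eqref{Lin}. Then $f=\varphi$ and $g=-h^{(4)}-(c_1h')'$ solve \eqref{Model} with $\mathsf c=c_1$, $\mu=5$ and sources bounded in $H^{5/2}\times L^2$ by $K^C(\|w\|_2+\|r\|_{5/2})$.
\end{lemma}

\begin{proof}
For $r=0$ we have $D_tf=g-c_0h$ and
\[
D_tg=-(\cN\varphi)^{(4)}-c_1(\cN\varphi)''+5\sigma h^{(4)}+O_{L^2}(K^C\|w\|_2).
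\]
Now commute $\cN$ with $\p_l$ by \eqref{Comm}. The contribution of $r$ is bounded directly.
\end{proof}

\section{Energy estimates}\label{s:Energy}

\subsection{The basic linearized estimate}

\begin{lemma}\label{t:Basic}
Let $u$ be a motion on an interval $I$ with $|I|\le1$. Solutions of \eqref{Lin} satisfy
\begin{equation}\label{BasicEst}
\|w(t)\|_{1/2}\le\Gamma\big(\|w(t')\|_{1/2}+\|r\|_{L^1(t',t;\cH^{1/2})}\big),\qquad t,t'\in I,
\end{equation}
where $\Gamma$ depends only on the $L^\infty_tC^6_x$ norms of $\eta_x,V,B,B_t$. This holds uniformly for all periods at least $2\pi$, and only the slope needs to be small.
\end{lemma}

\begin{proof}
For a large constant $C'$, the energy
\[
\int\big(\varphi\cN\varphi+h''^2-c_1h'^2+C'h^2\big)dl+\|\varphi\|_{H^{-2}}^2
\]
is equivalent to $\|w\|_{1/2}^2$. Let $\phi$ and $\Phi$ be the harmonic extensions of $\psi$ and $\varphi$. Then
\[
\frac d{dt}\int\varphi\cN\varphi\,dl=2\int D_t\varphi\,\cN\varphi\,dl-2\iint\nabla^2\phi(\nabla\Phi,\nabla\Phi)\,dx\,dy,
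\]
and $|\nabla^2\phi|\lesssim\|R_x\|_{L^\infty}$ by the maximum principle. When we differentiate the energy and use \eqref{Geo}, the terms $\int(h^{(4)}+(c_1h')')\cN\varphi\,dl$ cancel. The other terms are bounded by a multiple of $\|w\|_{1/2}(\|w\|_{1/2}+\|r\|_{1/2})$.
\end{proof}

\subsection{A modified energy with no top order growth}
On $\T$, let $L$ be the length of one period and $\bar\sigma=L_t/L$. Let $v$ be the solution of $v'=\sigma-\bar\sigma$ with mean zero. On $\R$, put $L=1$, $\bar\sigma=0$ and $v=\psi'-\int_{-\infty}^x\kappa\,\cN\psi\,dl$, so that again $v'=\sigma-\bar\sigma$. For a $K$-bounded motion, $v$, $D_tv$ and their low order derivatives are at most $K^C$ in $L^\infty$. Define
\[
E[f,g]=L^{\mu+\frac32}\int\big(g^2+f''\cN f''-\mathsf cf'\cN f'+\chi fg+a_0vf'g\big)dl,
\]
where $a_0=-\frac25(2\mu+3)$ and $\chi=\frac85(\mu-1)\sigma+\frac34a_0\bar\sigma$. The last two terms are corrections of equipartition and of Morawetz type; compare \cite{AlIT}.

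\begin{lemma}\label{t:Modified}
In the setting of Lemma \ref{t:Angle} or Lemma \ref{t:LinModel},
\[
\frac d{dt}E[f,g]=dE[f,g](r_1,r_2)+\mathcal Q[f,g],
\]
where $\mathcal Q$ is a quadratic form with $|\mathcal Q[f,g]|\le K^C\|(f,g)\|^2_{H^{9/4}\times H^{-1/4}}$.
\end{lemma}

\begin{proof}
We may omit $r_1,r_2$. Write $\simeq$ for equality modulo forms like $\mathcal Q$, and put $I_1[a]=\int ag^2dl$ and $I_2[a]=\int af''\cN f''dl$. In conformal coordinates $D_t=\p_t+\mathsf v\p_\al$, with $\|\mathsf v\|_{H^{m-1}}\le K^C$. Hence, for any function $\phi$,
\[
\frac d{dt}\int\phi\cN\phi\,dl=2\int D_t\phi\,\cN\phi\,dl+\int\phi_\al[\sH,\mathsf v]\phi_\al\,d\al,\qquad
\int v\phi'\cN\phi\,dl=\frac12\int\phi_\al[vJ^{-\frac12},\sH]\phi_\al\,d\al .
\]
By \eqref{Comm}, both commutator integrals are at most $K^C\|\phi\|_{L^2}^2$. Since $D_tf''=g''-2\sigma f''-\sigma'f'$, integration by parts gives
\begin{align*}
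\frac d{dt}\int(g^2+f''\cN f''-\mathsf cf'\cN f')\,dl&\simeq(1-2\mu)I_1[\sigma]-4I_2[\sigma],\\
\frac d{dt}\int\chi fg\,dl&\simeq I_1[\chi]-I_2[\chi],\\
\frac d{dt}\int vf'g\,dl\simeq\int\big(vg'g-(vf')''\cN f''\big)dl&\simeq-\tfrac12I_1[v']-2I_2[v'] .
\end{align*}
With our choice of $a_0$ and $\chi$, the terms containing $\sigma$ cancel. What remains is $-(\mu+\frac32)\bar\sigma(I_1[1]+I_2[1])$, and the derivative of $L^{\mu+3/2}$ removes it.
\end{proof}

\begin{proposition}\label{t:High}
Let $u$ be $K$-bounded on an interval $I\ni t_0$ with $|I|\le1$. Solutions of \eqref{Lin} satisfy
\[
\sup_I\|w\|_{5/2}\le K^C\big(\|w(t_0)\|_{5/2}+\sup_I\|w\|_{1/2}+\sup_I\|r\|_{5/2}\big).
\]
\end{proposition}

\begin{proof}
Lemmas \ref{t:LinModel} and \ref{t:Modified}, integrated in time, bound $\sup\|w\|_{5/2}^2$ by
\[
K^C\big(\|w(t_0)\|_{5/2}^2+\sup\|w\|_{5/2}\cdot\sup(\|w\|_{9/4}+\|r\|_{5/2})\big).
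\]
Interpolate $\cH^{9/4}$ between $\cH^{1/2}$ and $\cH^{5/2}$, and apply Young's inequality.
\end{proof}

\subsection{Solutions near a given motion}
From the Cauchy theory we use only the following fact about smooth unloaded solutions; see \cite[Theorems 1.1 and 1.2]{WY} and \cite{AS,WaY}. \emph{For $P=0$, data in $H^\infty$ with $\|\eta\|_{H^2}<c_*$ generate an $H^\infty$ solution, which continues as long as this inequality holds and $\|u\|_m$ stays bounded.} The cited theorems concern differentiated unknowns, and $u$ stays in $L^2$ by integration in time.

\begin{proposition}\label{t:Stab}
There are $C_1,\beta>0$ with the following property. Let $u$ be a $K$-bounded motion between times $t_0$ and $t_1$, where $|t_1-t_0|\le1$. Let $\varrho\le K^{-C_1}$, $\|w_0\|_m\le1$ and $\|w_0\|_{1/2}<\varrho$. Then \eqref{HW}, with the load of $u$, has a unique solution $u+w\in L^\infty_t\cH^m$ with $w(t_0)=w_0$. As long as $\|w\|_{1/2}\le\varrho$, it exists and satisfies
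\begin{equation}\label{Diff}
\|w\|_m\le K^C,\qquad w_t=dF(u)w+Q,\qquad\|Q\|_{5/2}\le K^C\|w\|_{1/2}^{9/5}.
\end{equation}
If this lasts until $t_1$ and $u(t_0)=u(t_1)=0$, then
\begin{equation}\label{Return}
\|w(t_1)\|_m\le C\|w_0\|_m+\varrho^{2\beta}.
\end{equation}
\end{proposition}

\begin{proof}
By reversibility we may assume $t_0<t_1$. Call a functional $\mathcal W$ \emph{weak} if $\mathcal W(0)=0$ and
\[
|\mathcal W(u)-\mathcal W(\tilde u)|\le K^C\|u-\tilde u\|_{L^2}^c\qquad\text{whenever }\|u\|_m,\|\tilde u\|_m\le K,\quad K\ge2 .
\]

\emph{Step 1: the energy.} Let $E(u)=E[f,g]$, with $f,g$ as in Lemma \ref{t:Angle}. The quantities $\theta,\sigma,\omega,v$ and their material derivatives are Lipschitz functions of $u$ in low norms, by Lemma \ref{t:DN}. So is $\cN$, acting on smooth functions. By interpolation, any quantity built from these that is bounded by $K^C$ in $H^r$ is H\"older continuous from $L^2$ to $H^{r'}$ for $r'<r$, with constant $K^C$. This applies to $f\in H^{5/2}$, $g\in L^2$ and $r_2\in H^{1/2}$. Thus Lemma \ref{t:Modified} shows that $dE(u)F(u)$ is weak.

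The function $g$ is linear in $\psi$, and it is bounded in $H^{3/2}$ if $\psi$ is replaced by $P\in H^{m+2}$. Hence
\[
\mathcal R(u,P):=dE(u)\big(F(u)-(0,P)\big)
\]
is weak in $u$ for $\|P\|_{H^{m+2}}\le K$. Finally, up to terms with one more derivative of regularity, $f''=\cos^{m+2}\theta\,\p_x^{m+1}\eta$ and $g=\sH(\cos^m\theta\,\p_x^m\psi)$. So for some weak $\mathcal W$,
\begin{equation}\label{Coercive}
\|u\|_m^2\le CE(u)+\mathcal W(u),\qquad E(u)\le C\|u\|_m^2+\mathcal W(u).
\end{equation}

\emph{Step 2: local solutions.} The bound for $Q$ follows from the bound for $\|w\|_m$, because Lemma \ref{t:DN}(b) gives $\|Q\|_{H^4}\le K^C\|w\|_{H^{11}}^2$, and $m\ge110$. With Lemma \ref{t:Basic}, it implies uniqueness.

For existence, mollify the data. Then alternate the unloaded flow for a time $\Delta$ with the jump $\psi\mapsto\psi-\Delta P(t)$. Since $E$ is quadratic in $\psi$, the resulting functions $u^\Delta$ satisfy $E(u^\Delta(t))=E(u^\Delta(t_0))+\int_{t_0}^t\mathcal R(u^\Delta,P)+o(1)$ as $\Delta\to0$. By \eqref{Coercive}, they stay polynomially bounded in $\cH^m$ for a time that depends only on the size of the data and the load.

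After we subtract its accumulated jumps, which are $O(\Delta+\Delta')$ in $H^\infty$, the difference $u^{\Delta'}-u^\Delta$ is continuous in time. It solves the equation in \eqref{Diff} around $u^\Delta$, with an extra source $O(\Delta+\Delta')$. Each jump changes the energy of Lemma \ref{t:Basic} by a factor $1+O(\Delta)$. Hence $u^\Delta$ converges in $\cH^{1/2}$ to a solution $\tilde u$. By lower semicontinuity,
\[
E(\tilde u(t))\le E(\tilde u(t_0))+\int_{t_0}^t\mathcal R(\tilde u,P)\,dt' .
\]
This inequality survives when local solutions are joined. For the motion $u$ it is an equality.

\emph{Step 3: continuation.} As long as $\|\tilde u\|_m\le K_1$, where $K_1\ge K$, subtraction gives
\[
E(\tilde u(t))-E(u(t))\le E(\tilde u(t_0))-E(u(t_0))+K_1^C\varrho^c .
\]
Then \eqref{Coercive} yields $\|\tilde u\|_m^2\le K^C+K_1^C\varrho^c$. Take $K_1$ to be a large power of $K$, and then take $C_1$ large. This closes the bound for $\|\tilde u\|_m$, so the solution continues. If $u(t_0)=u(t_1)=0$, the last display and \eqref{Coercive} give \eqref{Return}.
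\end{proof}

\section{Unstable motions}\label{s:Unstable}

\begin{proposition}\label{t:Amp}
For each large integer $N$, with $\tau=1/\log N$, there is a motion $u$ on $[0,3\tau]$ that vanishes near $t=0$ and has the following properties.
\begin{enumerate}
\item For every $t_*\in[2\tau,3\tau]$ there is a motion $u_*$ on $[0,5\tau]$ that equals $u$ on $[0,t_*]$ and vanishes near $5\tau$. Each space-time derivative of $u_*$ and of its load $P_*$ is bounded in $L^\infty_tL^2$ by a power of $N$, and
\begin{equation}\label{Cost}
\|u_*\|_{L^\infty\cH^{s+1}}+\|P_*\|_{L^1H^{s+1}}\lesssim_s\tau\qquad\text{for all }s<s_* .
\end{equation}
On $[0,2\tau]$ and on $[t_*,5\tau]$, \eqref{BasicEst} holds for $u_*$ with $\Gamma\le N^C$.
\item For every $n$ and all $N\ge N(n)$ there is a function $z$ on $[0,3\tau]$, of mean zero on $\T$, with
\[
\sup\|z\|_{5/2}\le N^C,\qquad\|z(0)\|_{L^\infty}\ge N^{-C},\qquad
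\|z(3\tau)\|_{L^2}+\sup\|z_t-dF(u)z\|_{L^2}\le N^{-n}.
\]
\end{enumerate}
The bounds are uniform in $t_*$, and $C$ is independent of $n$.
\end{proposition}

We first construct $u$ and $z$ on $[2\tau,3\tau]$, with the origin of time moved to $2\tau$. In the two constructions we omit errors that can be made smaller than any power of $N$. Implicit constants there may depend on the order of the expansion. Both use the following observation.

\begin{lemma}\label{t:ODE}
Let $\mathcal K$ be self-adjoint, with a simple eigenvalue $-\gamma^2<0$, and nonnegative on the orthogonal complement of the eigenvector. For every vector-valued polynomial $r(t)$ there is a polynomial $q(t)$ with $(\p_t^2+\mathcal K)(e^{-\gamma t}q)=e^{-\gamma t}r$. Its coefficients are bounded by those of $r$, times a polynomial in $\gamma^{\pm1}$.
\end{lemma}

\begin{proof}
The equation is $(\mathcal K+\gamma^2+\p_t^2-2\gamma\p_t)q=r$. On the complement, $\mathcal K+\gamma^2$ is invertible and $\p_t$ is nilpotent. On the eigenvector, invert $\p_t-2\gamma$ and integrate once.
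\end{proof}

We put $\be=(1,-i)$ and $\Pi(Z)=\frac12(Z_1+iZ_2)$ for $Z\in\mathbb C^2$. Thus $\Pi\be=1$ and $\Pi\bar\be=0$.

\subsection{The periodic case}\label{s:Torus}
Let $\eta_0=\tau^3\cos x$ and $u_0=(\eta_0,0)$. In this subsection $l,\theta,\kappa,L,\cN,\cL$ refer to $u_0$. Let $\bar c_1$ be the mean of $c_1$ in arclength, and put
\[
\la=2\pi N/L,\qquad\varpi=\la^{\frac52}-\tfrac12\bar c_1\la^{\frac12}-1,\qquad\vt=\la l-\varpi t,\qquad A=\log^9N .
\]

A \emph{profile} is a real finite sum $v=\sum_jv^je^{ij\vt}$ with smooth periodic amplitudes. For the motion, the amplitudes do not depend on $t$. For the perturbation, they are $e^{-\gamma t}$ times polynomials in $t$, with $\gamma\approx\log^3N$, and bounds refer to the coefficients of these polynomials.

We write $\tO(\rho)$ if each $C^j$ norm is at most $\rho$ times a power of $\log N$. For a pair $v=(v_1,v_2)$, the notation $|v|\lessapprox\rho$ means that $(\la^{3/4}v_1^j,\la^{-3/4}v_2^j)=\tO(\rho)$ for all $j$. The notation $|v|_*\lessapprox\rho$ means that this holds for $j\neq0$ and that $v^0=\tO(\rho)$. Passing from either size to the other costs at most $\la^{3/4}$.

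By nonstationary phase in $\al$, the operator $G(\eta_0)$ acts on a harmonic $j\ne0$ as $-i\sgn(j)\p_x$. By \eqref{Shape}, the derivatives of $F$ at $u_0$ therefore preserve profiles. In $d^nF(u_0)$, the first component has one $\psi$ factor and at most $n$ derivatives. The kinetic part of the second component has two $\psi$ factors and at most $n$ derivatives. The elastic part has no $\psi$ factor and at most $n+3$ derivatives. In each case
\begin{equation}\label{Count}
|d^nF(u_0)[v_1,\dots,v_n]|\lessapprox\la^{\frac{n+9}4}\prod|v_i| .
\end{equation}
We will have $|u-u_0|\lessapprox\la^{-5/2}$. Then each factor $u-u_0$ gains $N^{-1/4}$ in Lemma \ref{t:DN}(b), up to logarithms. So all Taylor expansions at $u_0$ can be truncated with negligible error.

\emph{Step 1: the linear part.} Let $[Z]$ be the profile $(\la^{-3/4}Z_1/\cos\theta,\la^{3/4}Z_2)e^{i\vt}+\cc$ With $D=-i\p_l$, \eqref{Geo} shows that $\mathcal M_0=\p_t-dF(u_0)$ acts on $Z$ as
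\[
\p_t-i\varpi+\begin{pmatrix}0&-\la^{\frac52}-\la^{\frac32}D\\ \la^{\frac52}+4\la^{\frac32}D+\la^{\frac12}(6D^2-c_1)+O(\la^{-\frac12})&0\end{pmatrix}.
\]
It sends $f\bar\be$ to $-2i\la^{5/2}f\bar\be+\tO(\la^{3/2})$. It sends $f\be$ to a vector of size $\la^{3/2}$ whose image under $\Pi$ is $\frac52\la^{3/2}f'+\tO(\la^{1/2})$. On harmonics $|j|\ge2$ the leading matrix is invertible, since $j^2\ne|j|^5$.

If a profile $r$ has first harmonic $[Z]$, let $\langle r\rangle$ be the mean of $\Pi Z$ in arclength. It follows that
\begin{equation}\label{Nonres}
r^0=0,\ \langle r\rangle=0\quad\Longrightarrow\quad\text{there is $v$ with }|v|\lessapprox\la^{-\frac32}|r|,\quad|\mathcal M_0v-r|\lessapprox\la^{-1}|r| .
\end{equation}
This works on each harmonic separately, and for $|j|\ge2$ the gain is $\la^{-5/2}$.

The image of $\be$ is $i\be+\la^{1/2}(\frac i2\bar c_1\be-(0,c_1))+O(\la^{-1/2})$, and \eqref{Nonres} applies to the middle term. Hence there is $\be_N=\be+O(\la^{-1})$ with
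\[
|\mathcal M_0[b\be_N]-[(b_t+ib)\be]|\lessapprox\la^{-\frac12}\qquad\text{for }b=b(t)=\tO(1).
\]

\emph{Step 2: the coupling.} Put $U_1=A\la^{-5/2}[\be_N]$ and $\cC=d^2F(u_0)[U_1,\cdot]$. By \eqref{Count}, $|\cC v|\lessapprox\la^{1/4}|v|$. Let $z^0=(h/\cos\theta,\varphi)$ be a zero harmonic, and let $z^0$ and $b$ be $\tO(1)$. We claim that
\begin{equation}\label{Coupling}
\begin{gathered}
|\cC z^0|\lessapprox1,\qquad\langle\cC z^0\rangle=-\frac{5iA}{2L}\int\kappa h\,dl+\tO(\la^{-1}),\\
(\cC[b\be_N])^0=\big(\tO(\la^{-\frac32}),\,-10A\kappa\,\Re b+\tO(\la^{-1})\big).
\end{gathered}
\end{equation}

Consider the kinetic terms first. A potential in a harmonic $j\neq0$ has $V=i\sgn(j)B$. This has two consequences.
\begin{itemize}
\item The expression \eqref{Shape} vanishes if $\dot\eta$ is a zero harmonic and $\psi$ has no zero harmonic.
\item For such $\psi$, the function $R$ contains only negative harmonics. The kinetic part of the second equation is $-\frac12\Re(R^2(1+i\eta_x))$, so two such potentials produce no zero harmonic in it.
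\end{itemize}
The remaining kinetic terms in \eqref{Coupling} have only one derivative on an oscillating function. They contribute $\tO(\la^{-3/2})$.

For the elastic terms, use \eqref{Elastic} and $\p_x=\p_l/\cos\theta$. The leading part of $-d^2\mathbf E$ in $\cC z^0$ is
\[
5\sin\theta\cos^6\theta\,\p_xz_1^0\,\p_x^4(U_1)_1 .
\]
It gives $Z_2=5A\sin\theta\cos\theta\,\p_xz^0_1$. Since $\p_x\sin\theta=\kappa$, integration by parts yields the stated mean. The leading part in $(\cC[b\be_N])^0$ is the zero harmonic of
\[
-5\p_x\big(\sin\theta\cos^6\theta\,\p_x^2(U_1)_1\,\p_x^2[b\be]_1\big),
\]
which is $-10A\,\Re b\,\p_x\sin\theta$ to leading order. This proves \eqref{Coupling}.

\emph{Step 3: the motion.} By \eqref{Nonres}, choose a second harmonic $U_2$ with $|U_2|\lessapprox\la^{-19/4}$ such that $\mathcal M_0U_2$ matches the second harmonic of $\frac12\cC U_1$ to leading order. Put $u^a=u_0+U_1+U_2$ and $r=u^a_t-F(u^a)+F(u_0)$. Step 1, \eqref{Count} and \eqref{Coupling} give $|r|\lessapprox\la^{-5/2}$ and $|r^0|\lessapprox\la^{-13/4}$.

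Let $u$ be the motion whose surface is $\eta^a$, less its negligible mean. Then $\psi-\psi^a=G(\eta)^{-1}r_1$. Its zero harmonic is $\tO(\la^{-4})$ and does not depend on $t$. Its other harmonics are $\tO(\la^{-17/4})$. Therefore
\begin{equation}\label{TorusMotion}
|u-u_0-U_1|\lessapprox\la^{-\frac{19}4},\qquad P+\mathbf E(\eta_0)\text{ has amplitudes }\tO(\la^{-\frac74}).
\end{equation}

\emph{Step 4: the reduced system.} By \eqref{Count} and \eqref{TorusMotion}, the operator $dF(u)-dF(u_0)-\cC$ has size $\la^{-2}$ for $|\cdot|$, and so size $\la^{-1/2}$ for $|\cdot|_*$. In view of \eqref{Coupling}, the leading equations for $z^0+[b\be_N]$ are
\begin{equation}\label{Reduced}
h_t=\cN\varphi,\qquad\varphi_t=-\cL h-10A\kappa\,\Re b,\qquad b_t=-ib-\frac{5iA}{2L}\int\kappa h\,dl,
\end{equation}
where $\int h\,dl=0$. Put $b_1=\Re b$. For $q=(h,b_1)$ this is $q_{tt}+\mathcal Kq=0$, where $\mathcal K$ is self-adjoint with
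\[
\|q\|^2=\int h\cN^{-1}h\,dl+4Lb_1^2,\qquad(\mathcal Kq,q)=\int h\cL h\,dl+4Lb_1^2+20Ab_1\int\kappa h\,dl .
\]
The operator $\mathcal K$ has compact resolvent. Its form is positive on $\{b_1=0\}$, because $c_0,c_1$ are small. Since $\kappa\approx-\tau^3\cos x$, testing with $h=\cos x\cos\theta$ and $b_1=1$ shows that $\mathcal K$ has exactly one negative eigenvalue $-\gamma^2$, with $\gamma^2\approx A\tau^3=\log^6N$.

By Lemma \ref{t:ODE} and elliptic regularity, \eqref{Reduced} with $\tO(1)$ sources has $\tO(1)$ solutions, provided the source in the first equation has mean zero. Here $\varphi$ and $\Im b$ are recovered from $q$, and the mean of $\varphi$ by integration in time.

\emph{Step 5: the perturbation.} Let $|r|_*\lessapprox1$ and $\int r_1^0dx=0$. Solve \eqref{Reduced} with the sources $r_1^0\cos\theta$, $r_2^0$ and $\langle r\rangle$. Up to a term of size $\la^{-1/2}$ for $|\cdot|_*$, the profile
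\[
(\p_t-dF(u))(z^0+[b\be_N])-r
\]
satisfies the hypothesis of \eqref{Nonres}. Its first harmonic has size $1$, and the others have size at most $\la^{1/4}$. We remove it with a profile $v$ such that $|v|\lessapprox\la^{-3/2}$, and then $|\cC v|_*\lessapprox\la^{-1/2}$.

Thus $(\p_t-dF(u))z=r$ can be solved with $|z|_*\lessapprox1$, up to an error of size $\la^{-1/2}$ for $|\cdot|_*$. The error again satisfies the mean condition, since the first component of $F$ is an $x$-derivative.

Start with $r=0$ and the decaying eigenmode of \eqref{Reduced}, and iterate finitely many times. Then subtract the mean of $z$, which does not change $dF(u)z$. The error is smaller than any given power of $N$, and $\|z(0)\|_{L^2}\ge N^{-1}$. Since $\gamma\tau\approx\log^2N$, the value $z(\tau)$ is also smaller than any given power of $N$.

\subsection{The real line}\label{s:Line}
We rescale by \eqref{Scaling}, so that the frequency $N$ becomes $1$. Put
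\[
\e=N^{-\frac54}\log^{\frac32}N,\qquad\vt=x-t+\tfrac{15}4\e^2t,\qquad X=\e(x-\tfrac52t),\qquad S=\e^2t .
\]
The time interval becomes $0\le S\le\log^2N$.

Profiles are now real finite sums $\sum v^j(S,X)e^{ij\vt}$. The amplitudes may depend on $\e$. They are independent of $S$ for the motion, and are $e^{-\gamma S}$ times polynomials in $S$ for the perturbation. We write $v=\cO(\e^n)$ if the amplitudes of $\e^{-n}v$ are bounded in every $H^k(dX)$. We write $v=\cO'(\e^n)$ if, in addition, $v^0=\p_X\cO(\e^n)$. A profile $\cO(\e)$ has Sobolev norms $O(\e^{1/2})$, so Lemma \ref{t:DN}(b) allows us to truncate all Taylor expansions at $0$.

\emph{Step 1: the multilinear terms.} Let $F_n=d^nF(0)/n!$. By \eqref{Shape}, the symbol of $F_n$ is a polynomial in sums of frequencies and their absolute values. It vanishes when the output frequency is zero, since $\int F\,dx=0$. It also vanishes when an input frequency is zero. Indeed, the same symbols govern periodic functions, where adding constants to $u$ does not change $F$. By the Lipschitz continuity of the symbols, we obtain three rules for $n\ge2$:
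\begin{itemize}
\item up to $\cO(\e)$, $F_n$ acts on $\cO(1)$ profiles as if their amplitudes were constant;
\item a zero harmonic in an argument gains a factor $\e$;
\item the zero harmonic of the output is $\cO'(\e)$.
\end{itemize}

The expansion of Craig \& Sulem \cite{CS} and \eqref{Elastic} give
\begin{align*}
F_2(u,u)&=\Big(-(\eta\psi_x)_x-|D|(\eta|D|\psi),\ \tfrac12(|D|\psi)^2-\tfrac12\psi_x^2\Big),\\
F_3(u,u,u)&=\Big(\tfrac12(\eta^2|D|\psi)_{xx}+\tfrac12|D|(\eta^2\psi_{xx})+|D|(\eta|D|(\eta|D|\psi)),\\
&\qquad-|D|\psi\,\big(\eta\psi_{xx}+|D|(\eta|D|\psi)\big)+\tfrac52(\eta_x^2\eta_{xx})_{xx}-\tfrac52(\eta_x\eta_{xx}^2)_x\Big).
\end{align*}
For a constant $A\in\mathbb C$, let $U_1=A\be e^{i\vt}+\cc$ and $U_2=-\frac1{14}A^2\be e^{2i\vt}+\cc$ Then
\begin{equation}\label{Stokes}
(-\p_\vt-F_1)U_2=F_2(U_1,U_1),\qquad\Pi\big(2F_2(U_1,U_2)+F_3(U_1,U_1,U_1)\big)^1=\tfrac{11}7i|A|^2A .
\end{equation}
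By symmetry it suffices to check this for $A=\frac12$. There $U_1=(\cos\vt,\sin\vt)$, $U_2=-\frac1{28}(\cos2\vt,\sin2\vt)$ and $F_2(U_1,U_1)=(0,-\frac12\cos2\vt)$. The first harmonics of $2F_2(U_1,U_2)$ and $F_3(U_1,U_1,U_1)$ are $(-\frac1{28}\sin\vt,0)$ and $(\frac14\sin\vt,\cos\vt)$. We only need that the coefficient $\frac{11}7$ is positive. This is the focusing case; see also \cite{WYm}.

\emph{Step 2: the motion.} Define $a>0$ by $\frac{11}7a^2=\frac{15}4\sech^2X$, and then cut it off to frequencies at most $1/(8\e)$. The cutoff is a negligible change. Let $[b]=(b,-i|1+\e D_X|^{3/2}b)e^{i\vt}+\cc$ Expanding $|1+\e D_X|^{5/2}$, we find
\[
(\p_t-F_1)[b]=\e^2\big[b_S+\tfrac{15}4ib-\tfrac{15}8ib_{XX}\big]+\cO'(\e^3).
\]
Put $u^a=\e[a]-\frac{\e^2}{14}(a^2\be e^{2i\vt}+\cc)$. By \eqref{Stokes}, $r=u^a_t-F(u^a)=\cO'(\e^3)$.

The spectrum of $\eta^a$ avoids the origin, so \eqref{Motion} defines a motion $u$ with this surface. The correction $\psi-\psi^a=G(\eta)^{-1}r_1$ is a zero harmonic $\cO(\e^2)$ plus $\cO(\e^3)$. Its time derivative is $\cO(\e^3)$. Hence
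\begin{equation}\label{LineMotion}
u=\cO(\e),\qquad P=\cO(\e^3).
\end{equation}

\emph{Step 3: the perturbation.} Let $z_b=[b]-\frac\e7(ab\,\be e^{2i\vt}+\cc)$. Differentiate \eqref{Stokes} in $A$ and apply the three rules. We find that $(\p_t-dF(u))z_b=\cO'(\e^2)$, and that $\Pi$ of its first harmonic is
\[
\e^2\big(b_S+iL_+\Re b-L_-\Im b\big)+\cO(\e^3),\qquad L_\pm=\tfrac{15}8\big(-\p_X^2+2-(4\pm2)\sech^2X\big).
\]
The operator $-\p_X^2-2\sech^2X$ has the single eigenvalue $-1$, and $-\p_X^2-6\sech^2X$ has the eigenvalues $-4$ and $-1$. So $L_-$ is positive definite, and $L_+$ has exactly one negative direction. The reduced equation is $(\p_S^2+L_-L_+)\Re b=0$. Lemma \ref{t:ODE} applies to it with the inner product $(L_-^{-1}\cdot,\cdot)$, and this defines a constant $\gamma>0$.

Given $r=\cO'(1)$, we now solve $(\p_t-dF(u))z=\e^2r+\cO'(\e^3)$ with $z=\cO(1)$. By Lemma \ref{t:ODE}, choose $b$ so that $z_b$ accounts for $\Pi r^1$. What remains is $\e^2\tilde r$, with $\tilde r=\cO'(1)$ and $\Pi\tilde r^1=0$.

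The matrix $-ij-F_1(j)$ is invertible for $|j|\ge2$, and its range is $\ker\Pi$ for $j=1$. So a correction $\cO(\e^2)$ removes the nonzero harmonics of $\tilde r$. For the zero harmonic $\tilde r^0=\p_X(f_1,f_2)$, we add $\e z^0$, where
\[
z_2^0=\mathcal D^{-1}\p_Xf_2,\qquad z_1^0=\mathcal D^{-1}(\p_Xf_1+|D_X|z_2^0),\qquad\mathcal D=-\tfrac52\p_X+\e\p_S .
\]
On the polynomial factor, $\mathcal D$ acts as $-\frac52\p_X-\e\gamma$ plus the nilpotent operator $\e\p_S$. Hence $\mathcal D^{-1}\p_X$ and $\mathcal D^{-1}|D_X|$ are bounded uniformly in $\e$, and $z^0=\cO(1)$. By the three rules, all new errors are $\cO'(\e^3)$.

Starting from the decaying eigenmode and iterating, we obtain $z=[b]+\cO(\e)$. Its error, and its value at $S=\log^2N$, are smaller than any given power of $N$.

\subsection{Switching on and off}
\begin{proof}[Proof of Proposition \ref{t:Amp}]
Return to the original variables. Write the surface constructed above as $\p_x(Y_0+Y_1)$, with $Y_0=\tau^3\sin x$ on $\T$ and $Y_0=0$ on $\R$. Let $u_*$ be the motion \eqref{Motion} generated by $\chi_0(t)Y_0+\chi_1(t)Y_1$. The cutoff $\chi_0$ rises from $0$ to $1$ inside $(0,\tau)$ and falls inside $(4\tau,5\tau)$. The cutoff $\chi_1$ rises in $[2\tau-N^{-5/2},2\tau]$ and falls in $[t_*,t_*+N^{-5/2}]$. Each transition is a rescaling of a fixed smooth function. Let $u$ be the motion with $t_*=3\tau$. The polynomial bounds are clear.

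In this paragraph we ignore logarithms next to powers of $N$. On $\T$, the bend contributes $O(\tau)$ to $u_*$ and $P_*$ in every Sobolev norm. The oscillating part of $u_*$ has size $N^{s-3/4}$ in $\cH^{s+1}$. By \eqref{TorusMotion}, its load has the same size in $H^{s+1}$ on $[2\tau,t_*]$. On the two short intervals the load is at most $N^{5/2}$ times larger. On $\R$, \eqref{LineMotion} and scaling bound both terms in \eqref{Cost} by $N^{s+1}\e^{1/2}\approx N^{s+3/8}$ for $s\ge-1$. This proves \eqref{Cost}.

On the short intervals, the coefficients in Lemma \ref{t:Basic} are uniformly bounded after the rescaling \eqref{Scaling}. On the rest of $[0,2\tau]\cup[t_*,5\tau]$ they are uniformly bounded without rescaling. Hence $\Gamma\le N^C$.

It remains to extend $z$ to $[0,2\tau]$. Apply Proposition \ref{t:Stab} backward in time with $w_0=\varsigma z(2\tau)$, where $\varsigma$ is very small, and set $z=w/\varsigma$. The error $Q/\varsigma$ is as small as we wish. By \eqref{BasicEst} and Proposition \ref{t:High}, $\|z\|_{5/2}\le N^C$ and $\|z(0)\|_{1/2}\ge N^{-C}$. On $\T$, the $L^\infty$ lower bound follows by interpolation.

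On $\R$ we use the rescaled variables. Let $\zeta$ solve $\zeta_t=F_1\zeta$, with value $[i\phi]$ at the end of the rise. Here $\phi$ is a fixed band-limited Schwartz function close to $b(0)$. At that time $|\Omega(\zeta,z)|\gtrsim\e^{-1}$. During the rise, which has unit length, $\|z\|_{5/2}\lesssim\e^{-1/2}$ by Lemma \ref{t:Basic} and Proposition \ref{t:High}. So $\Omega(\zeta,z)$ changes by only $O(\e^{-1/2})$, by Lemma \ref{t:DN}(c). Before the rise it is constant, up to a negligible error. Since $\|\zeta\|_{L^1}\le N^C$, the lower bound follows.
\end{proof}

\section{Non-uniqueness of the loaded hydroelastic waves}\label{s:Proof}

\subsection{Transfer between frequencies}
A \emph{free wave} is a solution of $w_t=F_1w$, where $F_1=dF(0)$. Let $H$ be the Hilbert transform in $x$, and let $u_Y=(Y_x,-HY_t)$ be the linear part of \eqref{Motion}. Put
\[
I(Y,w,z)=\int_0^\tau d^3\cE(0)[u_Y,w,z]\,dt .
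\]

\begin{lemma}\label{t:Transfer}
Let $w,z$ be real free waves on $[0,\tau]$, of mean zero on $\T$. Suppose that each has $\cH^{5/2}$ norm at most $N^{C_2}$, and $L^\infty$ norm at least $N^{-C_2}$ at some time. Then there are $x_0$ and a real $Y\in C_c^\infty((0,\tau);H^\infty)$ such that
\[
\|Y\|_{C^2_tH^{m+10}}\le1,\qquad|I(Y,w,z(\cdot-x_0))|\ge N^{-C}.
\]
Each derivative of $Y$ is bounded in $L^\infty_tL^2$ by a power of $N$. The exponents here may depend on $C_2$.
\end{lemma}

\begin{proof}
By Bernstein's inequality, frequencies outside $[N^{-C},N^C]$ contribute little to the $L^\infty$ norms. So there are dyadic pieces $w^+=k_1*w$ and $z^+=k_2*z$ at positive frequencies in this range, with $\|k_i\|_{L^1}\lesssim1$, whose $L^\infty$ norms are at least $N^{-C}$. This holds at all times, because the free flow has $L^\infty$ operator norm at most $N^C$ on such pieces.

Since $\p_tw_2^+=-\p_x^4w_1^+$, we have $\|w_2^+\|_{L^\infty}+\|\p_tw_2^+\|_{L^\infty}\ge N^{-C}$, while $\|\p_t^2w_2^+\|_{L^\infty}\le N^C$. By Taylor's formula, every interval of length $N^{-C'}$ contains an interval of length $N^{-C''}$ on which $\|w^+_2\|_{L^\infty}\ge N^{-C''}$. The same holds for $z_2^+$. So both are at least $N^{-C}$ in $L^\infty$ at a common time in $[\tau/3,2\tau/3]$. After translating $k_2$, the function
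\[
\Psi=\p_x(\p_xw_2^+\,\p_xz_2^+)
\]
is at least $N^{-C}$ in $L^\infty$ at that time. Here we used that all frequencies involved are at least $N^{-C}$.

Let $\mathsf q(f,g)=f_xg_x-|D|f\,|D|g$. The cubic part of $\cE$ is $\frac12\int\eta\,\mathsf q(\psi,\psi)\,dx$, so
\[
I(Y,w,z)=\iint\big(Y_x\,\mathsf q(w_2,z_2)-w_1\mathsf q(HY_t,z_2)-z_1\mathsf q(HY_t,w_2)\big)dx\,dt .
\]
The form $\mathsf q$ vanishes on frequencies of opposite signs, and it equals $2f_xg_x$ on frequencies of the same sign. Take $Y=N^{-C}\chi(t)\bar\Psi$, where $\chi\ge0$ is a cutoff equal to $1$ on $[\tau/4,3\tau/4]$. The derivatives of $\Psi$ are polynomially bounded, so
\[
|I(Y,w^+,z^+)|=2N^{-C}\iint\chi|\Psi|^2dx\,dt\ge N^{-C'} .
\]
On the other hand, $I(Y,w^+,z^+)$ is the integral of $I(Y,w(\cdot-x_1),z(\cdot-x_2))$ against $k_1(x_1)k_2(x_2)$. So this integrand is large for some $x_1,x_2$, with $Y$ replaced by its real or imaginary part. Translating by $x_1$ completes the proof.
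\end{proof}

\subsection{One stage}
Let $\beta$ be as in Proposition \ref{t:Stab}. For constants $C_0\ll M$, we say that $w$ \emph{has size $\delta$} if
\[
\|w\|_m\le\delta^\beta,\qquad\|w\|_{5/2}\le\delta^{1-C_0/M},\qquad\|w\|_{L^\infty}\ge\delta^{1+C_0/M}.
\]

\begin{proposition}\label{t:Stage}
One can choose $C_0$ and $M$ so that the following holds for all small $\delta$. Let $N=\lceil\delta^{-1/M}\rceil$ and $\tau=1/\log N$, and let $w_0$ have size $\delta$. Then there is a motion $u$ on $[0,6\tau]$, vanishing near both ends, and a solution $u+w$ with the same load, such that $w(0)=w_0$ and $w(6\tau)$ has size $\delta'=\delta^{3/4}$.

The motion and its load satisfy \eqref{Cost}. Each of their derivatives is bounded in $L^\infty_tL^2$ by a power of $N$. Moreover, $\|w\|_m\le N^C$ and $\|w\|_{m-1}\le\delta^{c}$ on $[0,6\tau]$.
\end{proposition}

\begin{proof}
Exponents $C$ are independent of $C_0$ and $M$. Exponents $C'$ may depend on $C_0$, but not on $M$. We choose $M$ last, so that every such power of $N$ is a very small power of $\delta^{-1}$.

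All motions below are $N^C$-bounded. We apply Proposition \ref{t:Stab} with $\varrho=\delta^{1/2}$. The source $Q$ in \eqref{Diff} can then be absorbed, both in Proposition \ref{t:High} and in \eqref{BasicEst} whenever $\Gamma\le N^C$.

\emph{Step 1: transfer.} Take $z$ from Proposition \ref{t:Amp} with $n=M$, and shift it to $[\tau,4\tau]$. Extend it to $[0,\tau]$ as a free wave. Let $w^f$ be the free wave with data $w_0$. Apply Lemma \ref{t:Transfer} to $w^f/\delta$ and $z$. Translate $z$ and the motions of Proposition \ref{t:Amp} by $x_0$, so that $|I(Y,w^f,z)|\ge N^{-C'}\delta$.

On $[0,\tau]$, let $u$ be generated by $\rho Y$, where $|\rho|$ is a negative power of $N$ to be chosen. Lemma \ref{t:Basic} and Proposition \ref{t:High} give $\|w\|_{5/2}\le N^{C'}\delta$. By Duhamel's formula and Lemma \ref{t:DN}(c), $\|w-w^f\|_{-3/2}\le|\rho|N^{C'}\delta$. Interpolation then gives $\|w-w^f\|_{1/2}\le|\rho|^{1/2}N^{C'}\delta$.

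By Lemma \ref{t:DN}(c) again, the operator $dF(u)-F_1-\rho\,d^2F(0)[u_Y,\cdot]$ maps $H^4\times H^2$ to $L^2$ with norm $O(\rho)$. It maps $H^4\times H^3$ to $L^2$ with norm $O(\rho^2)$. So its norm on $\cH^{5/2}$ is $O(|\rho|^{3/2})$. We also have $|d^3\cE(0)[u_Y,w,z]|\lesssim\|w\|_{L^2}\|z\|_{H^2}$. With \eqref{Ham}, these estimates yield
\[
\Omega(z,w)(\tau)=\Omega(z,w)(0)-\rho I(Y,w^f,z)+O(|\rho|^{\frac32}N^{C'}\delta).
\]
Choose the sign of $\rho$ so that the first two terms do not cancel. Choose $|\rho|$ to be a sufficiently high negative power of $N$, independent of $M$. Then
\begin{equation}\label{Seed}
|\Omega(z,w)(\tau)|\ge N^{-C'}\delta .
\end{equation}

\emph{Step 2: growth.} On $[\tau,4\tau]$, continue with the motion of Proposition \ref{t:Amp}. By \eqref{Ham},
\[
\frac d{dt}\Omega(z,w)=\Omega(z_t-dF(u)z,w)+\Omega(z,Q).
\]
Suppose that $\|w\|_{1/2}\le\delta'$ on the whole interval. Integrating back from $4\tau$, we would get
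\[
|\Omega(z,w)(\tau)|\lesssim\delta\delta'+N^C\delta'^{9/5}\le\delta^{5/4},
\]
which contradicts \eqref{Seed}. So there is a first time $t_*$ with $\|w(t_*)\|_{1/2}=\delta'$. We have $t_*>3\tau$, because \eqref{BasicEst} gives $\|w\|_{1/2}\le N^{C'}\delta$ until $3\tau$.

\emph{Step 3: switching off.} From $t_*$ on, use the corresponding motion $u_*$, which vanishes near $6\tau$. Apply \eqref{BasicEst} on $[t_*,6\tau]$ in both directions of time. Then apply Proposition \ref{t:High} on $[0,6\tau]$, noting that $\|w_0\|_{5/2}\le\delta'$. The solution reaches $6\tau$, and
\begin{equation}\label{Out}
\sup_{[0,6\tau]}\|w\|_{5/2}\le N^C\delta',\qquad\|w(6\tau)\|_{1/2}\ge N^{-C}\delta' .
\end{equation}
By \eqref{Return}, $\|w(6\tau)\|_m\le C\delta^\beta\le\delta'^\beta$. Interpolation with \eqref{Diff} gives $\|w\|_{m-1}\le\delta^c$.

\emph{Step 4: the pointwise lower bound.} Let $\mathsf S$ be a smooth cutoff to frequencies at most $N^C$. If this $C$ is large, \eqref{Out} gives $\|\mathsf Sw(6\tau)\|_{L^2}\ge N^{-C}\delta'$. On $\T$ this already implies $\|w(6\tau)\|_{L^\infty}\ge N^{-C}\delta'$.

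On $\R$, Duhamel's formula gives
\[
\mathsf Sw(6\tau)=W+O_{L^2\cap L^\infty}(N^{C'}\delta),\qquad W=\int_0^{6\tau}\mathsf Se^{(6\tau-t)F_1}(dF(u)-F_1)w\,dt .
\]
By Lemma \ref{t:DN}(c) and Mikhlin's theorem, $\|W\|_{L^{4/3}}\le N^C\delta'$. Since $\|W\|_{L^2}^3\le\|W\|_{L^{4/3}}^2\|W\|_{L^\infty}$, we again get $\|w(6\tau)\|_{L^\infty}\ge N^{-C}\delta'$.

The exponents in this bound and in \eqref{Out} do not depend on $C_0$. So $w(6\tau)$ has size $\delta'$ if $C_0$ was chosen large.
\end{proof}

\subsection{Proof of Theorem \ref{t:Main}}
Since $m$ is arbitrary, it suffices to prove the theorem with $m-1$ in place of $m$. Take $\delta_0$ small, and put
\[
\delta_j=\delta_0^{(4/3)^j},\qquad N_j=\lceil\delta_{j+1}^{-1/M}\rceil,\qquad t_j=\sum_{i\ge j}\frac6{\log N_i},\qquad T=t_0 .
\]
The series converges geometrically, and $T\to0$ as $\delta_0\to0$.

Fix a nonzero pair $\phi\in H^\infty$, of mean zero on $\T$. For large $n$, the function $\delta_n\phi$ has size $\delta_n$. Starting from it at time $t_n$, apply Proposition \ref{t:Stage} on $[t_{j+1},t_j]$ for $j=n-1,\dots,0$. We obtain a motion $u^n$ on $[t_n,T]$, with load $P^n$, and a second solution $u^n+w^n$ with the same load. After a translation in $x$,
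\begin{equation}\label{Apart}
u^n(T)=0,\qquad|w^n(T,0)|\ge\delta_0^2 .
\end{equation}

On each interval $[t_{j+1},t_j]$, the bounds of Proposition \ref{t:Stage} are independent of $n$. Along a diagonal subsequence, $u^n$ and $P^n$ converge locally smoothly to $u$ and $P$. Likewise $w^n$ converges locally uniformly to $w$, together with its first $m-2$ space derivatives. The Sobolev bounds pass to the limit by lower semicontinuity.

The nonlocal terms converge too. Indeed, the harmonic extensions of the potentials are uniformly bounded. By Schauder estimates, a subsequence converges locally, up to the boundary, to a bounded harmonic function with the limiting trace. Such a function is unique. Hence $u$ and $\tilde u=u+w$ are classical solutions of \eqref{HW} on $(0,T]$ with the same load $P$.

On $[t_{j+1},t_j]$, and for every $s<s_*$, we have
\[
\|u\|_{L^\infty\cH^{s+1}}+\|P\|_{L^1H^{s+1}}\lesssim_s\frac1{\log N_j},\qquad\|w\|_{L^\infty\cH^{m-1}}\le\delta_{j+1}^c .
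\]
The right-hand sides are summable in $j$, and their sums tend to zero with $\delta_0$. For $t>0$, the function $w$ is continuous in $\cH^{m-1}$, by the equation and its local bound in $\cH^m$. This proves (1) and (2), with $u(0)=\tilde u(0)=0$. Finally, \eqref{Apart} gives $u(T)=0$ and $\tilde u(T)\ne0$. \qed

\appendix
\section{Estimates for the Dirichlet--Neumann operator}\label{s:App}
We use the shape derivative formula of Lannes \cite{La}:
\begin{equation}\label{Shape}
dG(\eta)[\dot\eta]\psi=-G(\eta)(B\dot\eta)-(V\dot\eta)_x,\qquad B=\frac{G(\eta)\psi+\eta_x\psi_x}{1+\eta_x^2},\qquad V=\psi_x-B\eta_x .
\end{equation}
We also use, in the variable $\al$, the commutator estimate
\begin{equation}\label{Comm}
\|[\sH,a]\phi\|_{H^r}\lesssim(\|a\|_{L^\infty}+\|a_\al\|_{H^{r+j}})\|\phi\|_{H^{-j}},\qquad r\ge0,\quad j\ge-1,\quad r+j\ge0 .
\end{equation}
It holds because the input and output frequencies of the commutator are both bounded by the frequency of $a$.

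For $N\ge1$, let $\|f\|_{H_N^k}=\sum_{j\le k}N^{-j}\|\p_x^jf\|_{L^2}$.

\begin{lemma}\label{t:DN}
Let $\|\eta\|_{H^2}\le c_*$ and $K\ge2$.
\begin{enumerate}
\item[(a)] If $\|\eta\|_{H^{m+3/2}}\le K$, then $\|J^{\pm1/2}-1\|_{H^{m+1/2}}\le K^C$. The Sobolev norms in $x$, $l$ and $\al$ of order between $-m$ and $m+\frac32$ are equivalent, with constant $K^C$.
\item[(b)] Let $n\ge1$, $k'=k+n+5$ and $\|(\eta_{xx},\psi)\|_{H_N^{k'}}\le K$. Then, with $C=C(k,n)$,
\[
\|d^nF(u)[v_1,\dots,v_n]\|_{H_N^k}\le K^CN^5\prod_{i=1}^n\big(N^{\frac32}\|v_i\|_{H_N^{k'}}\big).
\]
The same holds for the map $u\mapsto\p_x^{-1}G(\eta)\psi$.
\item[(c)] If $\|u\|_{H^8}\le K$, $n\in\{2,3\}$ and $p\in\{\frac43,2\}$, then
\[
\|d^nF(u)[v_1,\dots,v_{n-1},w]\|_{L^p}\le K^C\|w\|_{H^4\times H^n}\prod_{i=1}^{n-1}\|v_i\|_{H^8}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The conformal parametrization satisfies
\[
\log J^{\frac12}=\sH\theta,\qquad x_\al=J^{\frac12}\cos\theta,\qquad\theta(\al)=\arctan\eta_x(x(\al)).
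\]
For $\eta$ small in $H^2$, the angle $\theta$ is small in $H^1$ and $\frac12\le x_\al\le2$. Each further derivative of $\theta(\al)$ is bounded polynomially by the previous ones and by the derivatives of $\eta$. This gives (a). The same induction shows that $\sH$ is bounded on $H_N^j(dx)$, uniformly in $N$, and on $W^{j,p}(dx)$. The constants are polynomial in $K$, for the orders needed in (b) and (c).

By \eqref{Shape} and \eqref{Elastic}, $d^nF$ is a finite sum of terms built from $\p_x$, $\sH$, products and smooth functions of $\eta_x$. Each term has at most $n+3$ derivatives and at most $n+2$ factors taken from $\psi,v_1,\dots,v_n$. In the spaces $H^j_N$, a derivative costs $N$ and a product costs $N^{1/2}$. This gives (b).

In (c), at most four derivatives fall on $w_1$ and at most $n$ fall on $w_2$. Every term contains a product of two factors that lie in $L^2$ and in $L^2\cap L^\infty$ respectively. H\"older's inequality and the $W^{j,p}$ bounds for $\sH$ finish the proof.
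\end{proof}

\begin{thebibliography}{99}
\bibitem{AIT} A. Ai, M. Ifrim and D. Tataru, \emph{Two dimensional gravity waves at low regularity I: Cubic energy estimates}, arXiv:1910.05323.
\bibitem{AL} A. Ai and G. Liu, \emph{The dispersion generalized Benjamin--Ono equation}, arXiv:2407.01472.
\bibitem{AB} T. Alazard and P. Baldi, \emph{Gravity capillary standing water waves}, Arch. Ration. Mech. Anal. 217 (2015).
\bibitem{AlIT} T. Alazard, M. Ifrim and D. Tataru, \emph{A Morawetz inequality for water waves}, Amer. J. Math. 144 (2022).
\bibitem{ASY} T. Alazard, C. Shao and H. Yang, \emph{Global well-posedness of a 2D fluid-structure interaction problem with free surface}, arXiv:2504.00213.
\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. 196 (2022).
\bibitem{AS} D. M. Ambrose and M. Siegel, \emph{Well-posedness of two-dimensional hydroelastic waves}, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017).
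\bibitem{AKM} M. Aspelmeyer, T. J. Kippenberg and F. Marquardt, \emph{Cavity optomechanics}, Rev. Mod. Phys. 86 (2014).
\bibitem{CMSW} R. M. Chen, J. L. Marzuola, D. Spirn and J. D. Wright, \emph{On the regularity of the flow map for the gravity-capillary equations}, arXiv:1111.5361.
\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force}, preprint (2023).
\bibitem{CS} W. Craig and C. Sulem, \emph{Numerical simulation of gravity waves}, J. Comput. Phys. 108 (1993).
\bibitem{Gr} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000).
\bibitem{Ia} M. Iacobelli, \emph{Non-uniqueness for the forced one-dimensional Vlasov--Poisson equation}, arXiv:2610.31629.
\bibitem{La} D. Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. 18 (2005).
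\bibitem{Sa} A. Rimah Said, \emph{Regularity results on the flow maps of periodic dispersive Burgers type equations and the gravity-capillary equations}, arXiv:2103.03576.
\bibitem{To} J. F. Toland, \emph{Steady periodic hydroelastic waves}, Arch. Ration. Mech. Anal. 189 (2008).
\bibitem{Vi} M. Vishik, \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, I and II}, arXiv:1805.09426 and arXiv:1805.09440.
\bibitem{WY} L. Wan and J. Yang, \emph{Low regularity well-posedness for two-dimensional hydroelastic waves}, arXiv:2512.22040.
\bibitem{WYc} L. Wan and J. Yang, \emph{Exact controllability of two-dimensional hydroelastic waves}, arXiv:2603.01646.
\bibitem{WYm} L. Wan and J. Yang, \emph{Nonlinear modulational instability of two-dimensional deep hydroelastic Stokes waves}, arXiv:2603.28024.
\bibitem{WaY} Z. Wang and J. Yang, \emph{Energy estimates and local well-posedness of 3D interfacial hydroelastic waves between two incompressible fluids}, J. Differential Equations 269 (2020).
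\bibitem{Wu} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D}, Invent. Math. 130 (1997).
\end{thebibliography}

\end{document}
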